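\documentclass[preprint,sort&compress,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem*{thA}{Theorem 4.2}
\newtheorem*{corA}{Corollary 4.3}
\newtheorem*{thB}{Theorem 5.4}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\begin{frontmatter}

\title{The order of the automorphism group in finite $p$-groups of fixed coclass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eick proved in 2006 that $|G|$ divides $|\Aut(G)|$ for all but finitely many $2$-groups $G$ of any given coclass. This paper proves the same for every odd prime $p$. We also determine the possible orders of the automorphism groups up to bounded factors. For $(p,r)\neq(3,1)$, the limit points of $\log|\Aut(G)|/\log|G|$ on the $p$-groups of coclass $r$ form the union of the $r$ disjoint intervals $[1+\frac{1}{2p^i},\,1+\frac{1}{p^i}]$, $0\le i<r$.
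\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $G$ be a nonabelian group of order $p^n$ and nilpotency class $c$, so that its coclass is $n-c$. It was conjectured for a long time that $|G|$ divides $|\Aut(G)|$ \cite[Problem 12.77]{Kou}. Gonz\'alez-S\'anchez and Jaikin-Zapirain \cite{GJ} found counterexamples for every prime. On the other hand, Eick \cite{Ei} had shown that there are only finitely many counterexamples among the $2$-groups of a given coclass. Her theorem left the following problem open.

\begin{prob}
Let $p$ be an odd prime and let $r\ge1$. Does $|G|$ divide $|\Aut(G)|$ for all but finitely many finite $p$-groups $G$ of coclass $r$?
\end{prob}

Otto \cite{Ot} proved the divisibility for groups of maximal class, and Fouladi, Jamali and Orfi \cite{FJO} proved it for groups of coclass $2$. Couson \cite{Co} extended Eick's result to infinitely many groups of each coclass for odd $p$, but not to almost all of them; see the account of Fern\'andez-Alcober and Thillaisundaram \cite{FT}. Juh\'asz \cite{Ju} proved that $|\Aut(G)|$ is divisible by $p^{\lceil(3n-2p+5)/2\rceil}$ when $G$ has maximal class, $p\ge5$ and $n>p+1$. Caranti and Mattarei \cite{CM} gave a proof of this bound by means of derivations. In the opposite direction, Gan, Omirov and Ruan \cite{GOR} recently constructed, for every $\varepsilon>0$, a $p$-group of odd order with $|\Aut(G)|<|G|^\varepsilon$. A difficulty with odd primes is that the groups of a given coclass need not have an abelian subgroup of bounded index, as they do for $p=2$.

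This paper has two aims. The first is to solve the problem, which we do by proving the following estimate. All logarithms are to the base $p$.

\begin{thA}
Let $p$ be an odd prime and let $r\ge1$. There is a constant $C=C(p,r)$ such that, for every group $G$ of order $p^n$ and coclass $r$, some divisor $t$ of $p^{r-1}$ satisfies
\[
n+\frac{n}{2t}-C\le\log|\Aut(G)|_p\le\log|\Aut(G)|\le n+\frac nt+C.
\]
\end{thA}

\begin{corA}
Let $p$ be an odd prime, $r\ge1$ and $k\ge0$. Then $p^k|G|$ divides $|\Aut(G)|$ for all but finitely many finite $p$-groups $G$ of coclass $r$.
\end{corA}

The second aim is to show that every growth rate allowed by Theorem \ref{th:4.2} occurs. The pair $(p,r)=(3,1)$ has to be excluded, because a group of maximal class and order $3^n$ has at least $3^{2n-4}$ automorphisms \cite{CM}.

\begin{thB}
Let $p$ be an odd prime and let $r\ge1$, with $(p,r)\ne(3,1)$. There is a constant $C=C(p,r)$ with the following property. For every divisor $t$ of $p^{r-1}$, every $\kappa\in[\frac12,1]$ and every integer $n\ge C$, there is a group $G$ of order $p^n$ and coclass $r$ for which both $\log|\Aut(G)|$ and $\log|\Aut(G)|_p$ differ from $n+\kappa n/t$ by at most $C$.
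\end{thB}

In particular, for these $p$ and $r$ the least order of the automorphism group of a group of order $p^n$ and coclass $r$ is $p^{n+n/(2p^{r-1})}$, up to a factor bounded in terms of $p$ and $r$. For $r=1$ this is the growth rate in Juh\'asz's bound.

Our starting point is the method by which Komma \cite{Ko} found non-inner automorphisms of order $p$ in groups of coclass $4$ and $5$. (The general existence problem has since been settled by K{\i}zmaz \cite{Ki}.) The method is to count derivations into an abelian normal subgroup on which only a small quotient of $G$ acts, and to use the coclass to limit how many of the resulting automorphisms are inner. We make the same comparison for an abelian normal subgroup of order about $|G|^{1/2}$. The coclass theorems of Leedham-Green \cite{LG} and Shalev \cite{Sh} provide this subgroup, and we obtain the derivations by corestriction.

The paper is organized as follows.

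Section $2$ bounds the order of an automorphism group from below and from above by counting derivations.

Section $3$ states the results that we need from coclass theory and counts the endomorphisms of a uniserial module.

Section $4$ contains the proof of Theorem \ref{th:4.2}, and Section $5$ contains the proof of Theorem \ref{th:5.4}.

For a finite $p$-group $H$, we write $Z(H)$, $\Phi(H)$, $H'$ and $\gamma_i(H)$ for the center, the Frattini subgroup, the derived subgroup and the terms of the lower central series. The subgroup generated by the $p^k$-th powers is $H^{p^k}$, and $d(H)$ is the minimal number of generators. We put $[x,y]=x^{-1}x^y$. The $p$-part of an integer $m$ is $m_p$, and $\Z_p$ is the ring of $p$-adic integers. The symbol $O(1)$ and the word \emph{bounded} refer to bounds on the absolute value that depend only on $p$ and $r$.

\section{Derivations and the order of the automorphism group}

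All modules are right modules. For a $G$-module $A$, let $Z^1(G,A)$ be the group of derivations, that is, of maps $\delta:G\to A$ with $\delta(gh)=\delta(g)^h\delta(h)$. Let $A^G$ be the submodule of fixed points. If $A$ is finite, then
\begin{equation}\label{eq:2.1}
|Z^1(G,A)|=|H^1(G,A)|\,|A:A^G|.
\end{equation}
If $A$ is an abelian normal subgroup of $G$, then the endomorphisms of $G$ that induce the identity on $G/A$ are exactly the maps $g\mapsto g\delta(g)$ with $\delta\in Z^1(G,A)$. For $N\unlhd G$, we denote by $\Hom_G(N,A)$ the group of homomorphisms $N\to A$ that commute with the action of $G$.

\begin{lemma}\label{L:2.1}
Let $G$ be a finite $p$-group and let $A\le\Phi(G)$ be an abelian normal subgroup of $G$. Then $\Aut(G)$ has a $p$-subgroup of order
\[
\frac{|G|\,|H^1(G,A)|}{|A^G|\,|Z(G/A)|}.
\]
\end{lemma}

\begin{proof}
An endomorphism of $G$ that induces the identity on $G/\Phi(G)$ is an automorphism. Hence the maps $g\mapsto g\delta(g)$ form a subgroup $\Delta$ of $\Aut(G)$ of order $|Z^1(G,A)|$. Let $Y/A=Z(G/A)$. Conjugation by $y$ belongs to $\Delta$ if and only if $y\in Y$. Therefore $|\Delta\Inn(G)|=|\Delta|\,|G:Y|$, and \eqref{eq:2.1} gives the stated order, which is a power of $p$.
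\end{proof}

Suppose that $G$ has coclass $r$. Counting the factors of the two central series gives $|Z(G)|\le p^{r+1}$ and $|G:G'|\le p^{r+1}$. In particular $d(G)\le r+1$. Moreover, every quotient of $G$ has coclass at most $r$.

\begin{prop}\label{P:2.2}
Let $G$ be a finite $p$-group of coclass $r$, and let $N\unlhd G$ have index $p^f$. Let $A\unlhd G$ with $A\le Z(N)\cap\Phi(G)$, and suppose that $d(N),d(A)\le b$. Then
\[
\log|\Aut(G)|_p\ge\log|G|+\log|\Hom_G(N,A)|-fb^2-2r-2.
\]
\end{prop}

\begin{proof}
Since $N$ centralizes $A$, we have $H^1(N,A)=\Hom(N,A)$. Corestriction from $N$ to $G$, followed by restriction to $N$, is the norm map of $G/N$ on this group \cite[Proposition III.9.5]{Br}. On $\Hom_G(N,A)$ the norm is multiplication by $p^f$. The abelian group $\Hom_G(N,A)$ is generated by at most $b^2$ elements, and so
\[
|H^1(G,A)|\ge|p^f\Hom_G(N,A)|\ge p^{-fb^2}|\Hom_G(N,A)|.
\]
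Both $|A^G|$ and $|Z(G/A)|$ are at most $p^{r+1}$. Now apply Lemma \ref{L:2.1}.
\end{proof}

For the upper bound we need a rough estimate of first cohomology groups.

\begin{lemma}\label{L:2.3}
Let $Q$ be a group of order $p^f$, and let $X$ be a $\Z_pQ$-module generated by $b$ elements over $\Z_p$. Then $|H^1(Q,X)|\le p^{f^2b}$. If $X$ is finite, then $|Z^1(Q,X)|\le p^{f^2b}|X|$.
\end{lemma}

\begin{proof}
A derivation is determined by its values on a generating set, so $Z^1(Q,X)$ embeds in a direct sum of $f$ copies of $X$. Thus $H^1(Q,X)$ is generated by at most $fb$ elements over $\Z_p$, and it is annihilated by $p^f$. The second assertion follows from \eqref{eq:2.1}.
\end{proof}

\begin{prop}\label{P:2.4}
Let $G$ be a finite $p$-group of coclass $r$, and let $N\unlhd G$ have index $p^f$. Let $D$ be a characteristic subgroup of $N$ with $N'\le D\le Z(N)$. Put $X=N/D$ and suppose that $d(X),d(D)\le b$. Let
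\[
\Gamma=\{\alpha\in\Aut(G)\mid g^\alpha\in gN\ \text{for all}\ g\in G\},
\]
and let $\Gamma^*$ be the group that $\Gamma$ induces on $X$. Then $\Gamma^*\subseteq\End_G(X)$ and
\[
\log|\Aut(G)|\le\log|G|+\log|\Gamma^*|+\log|\Hom_G(N,D)|+f(r+1)+2f^2b.
\]
\end{prop}

\begin{proof}
The group $\Aut(G)$ permutes the homomorphisms $G\to G/N$, of which there are at most $p^{f(r+1)}$. Since $\Gamma$ is the stabilizer of the canonical projection, $|\Aut(G):\Gamma|\le p^{f(r+1)}$. The elements of $\Gamma$ leave $N$ and $D$ invariant. They commute with the action of $G$ on $X$, because $N$ acts trivially on $X$.

An element of the kernel of $\Gamma\to\Gamma^*$ induces an automorphism of $G/D$ that is trivial on $X$ and on $G/N$. There are $|Z^1(G/N,X)|$ such automorphisms of $G/D$. At most $|Z^1(G,D)|$ automorphisms of $G$ are trivial on $G/D$. Since $N$ centralizes $D$, restriction to $N$ maps $Z^1(G,D)$ into $\Hom_G(N,D)$, with kernel $Z^1(G/N,D)$. Hence
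\[
|\Gamma|\le|\Gamma^*|\,|Z^1(G/N,X)|\,|Z^1(G/N,D)|\,|\Hom_G(N,D)|.
\]
By Lemma \ref{L:2.3}, the product of the two middle factors is at most $p^{2f^2b}|N|$.
\end{proof}

\section{Auxiliary results}

The next theorem collects what we use from coclass theory. Parts $(i)$ and $(ii)$ are due to Shalev \cite{Sh}; see also \cite[Theorem 6.3.9]{LM}. Part $(iii)$ is Conjecture A of Leedham-Green and Newman, proved in \cite{LG} and \cite{Sh}. It is usually stated as the existence of a normal subgroup of class at most $2$ and of bounded index, and such a subgroup contains $\gamma_a(G)$ for some bounded $a$.

\begin{theorem}[Leedham-Green, Shalev]\label{th:3.1}
Let $p$ be an odd prime and let $r\ge1$. There is an integer $a=a(p,r)$ such that every finite $p$-group $G$ of coclass $r$ and class $c\ge a$ has the following properties.
\begin{itemize}
\item[$(i)$] $|\gamma_i(G):\gamma_{i+1}(G)|=p$ for $a\le i\le c$.
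\item[$(ii)$] There is an integer $d=(p-1)p^s$, with $0\le s\le r-1$, such that $\gamma_i(G)^p=\gamma_{i+d}(G)$ for all $i\ge a$.
\item[$(iii)$] $\gamma_a(G)$ has class at most $2$.
\end{itemize}
\end{theorem}

We also use a standard property of uniserial actions.

\begin{lemma}\label{L:3.2}
Let a finite $p$-group $Q$ act on a finite $p$-group $X$. Put $X_0=X$ and $X_{i+1}=[X_i,Q]$, and suppose that $|X_i:X_{i+1}|\le p$ for all $i$. Then every $Q$-invariant normal subgroup of $X$ is one of the $X_i$.
\end{lemma}

\begin{proof}
Let $Y\ne1$ be such a subgroup, and let $i$ be maximal with $Y\le X_i$. Then $X_i=YX_{i+1}$, so $[X_i/Y,Q]=X_i/Y$. As both groups are $p$-groups, $X_i=Y$.
\end{proof}

The following lemma produces the integer $t$ of Theorem \ref{th:4.2}. The averaging step in its proof is the one familiar from Maranda's theorem \cite{Ma}. We write the module additively and its endomorphisms on the right.

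\begin{lemma}\label{L:3.3}
Let $p$ be an odd prime, let $Q$ be a group of order $p^f$, and let $d=(p-1)p^s$ and $h\ge3f+2$. Let $X$ be a $Q$-module with additive group $(\Z/p^h\Z)^d$. Put $X_0=X$ and $X_{i+1}=[X_i,Q]$, and suppose that $|X_i:X_{i+1}|=p$ for $0\le i<hd$. Then there is a divisor $t$ of $p^s$ such that
\[
\Big|\log|\End_Q(X)|-\frac{hd}{t}\Big|\le fd.
\]
\end{lemma}

\begin{proof}
Put $E=\End_Q(X)$. By Lemma \ref{L:3.2}, each nonzero $\phi\in E$ has image $X_{v(\phi)}$ for a unique integer $v(\phi)$ with $0\le v(\phi)<hd$. Taking commutators with $Q$, we get $X_i\phi=X_{i+v(\phi)}$ for all $i$. Comparing orders gives $pX=X_d$, and hence $pX_i=X_{i+d}$. Let $S$ be the set of all values $v(\phi)$. Then $0,d\in S$, and a sum of elements of $S$ lies in $S$ whenever it is less than $hd$.

Let $E_i=\{\phi\in E\mid X\phi\le X_i\}$. For $i<hd$, the group $E_i/E_{i+1}$ embeds in $\Hom(X/X_1,X_i/X_{i+1})$, which has order $p$. It is nontrivial exactly when $i\in S$. Thus $\log|E|=|S|$.

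Let $\Sigma\subseteq\Z/d\Z$ be the set of residues of those elements of $S$ that are less than $(h-f)d$. We claim that
\begin{equation}\label{eq:3.1}
fd+j\in S\quad\text{whenever } 0\le j<d \text{ and } j+d\Z\in\Sigma.
\end{equation}
Choose $\phi\in E$ with $v(\phi)=kd+j<(h-f)d$. Then $X\phi\le p^kX$. Since $X$ is free over $\Z/p^h\Z$, we can write $\phi=p^k\phi_0$ for an endomorphism $\phi_0$ of the abelian group $X$. The map $\psi=\sum_{g\in Q}g^{-1}\phi_0g$ lies in $E$, and $p^k\psi=p^f\phi$. The image of $p^f\phi$ is $X_{(k+f)d+j}\ne0$. Hence $v(\psi)=fd+j$, which proves \eqref{eq:3.1}.

The sum of two of the integers in \eqref{eq:3.1} is less than $(2f+2)d\le(h-f)d$. So $\Sigma$ is closed under addition, and $\Sigma=t\Z/d\Z$ for a divisor $t$ of $d$. By \eqref{eq:3.1} and the fact that $d\in S$, the set $S$ contains every multiple of $t$ in $[fd,hd)$. Conversely, every element of $S$ below $(h-f)d$ is a multiple of $t$. Therefore
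\[
\frac{(h-f)d}{t}\le|S|\le\frac{(h-f)d}{t}+fd,
\]
which gives the required estimate.

It remains to prove that $t$ divides $p^s$. Let $Q_0$ be the kernel of the action of $Q$ on $X/pX$. Since $d\ge2$, we have $Q_0\ne Q$. Let $y\in Q_0$, and let $u$ be the endomorphism $y-1$ of the abelian group $X$. Then $Xu^i\le p^{i-1}Xu$ for $i\ge1$. As $p$ is odd, $p^{f+1}$ divides $\binom{p^f}{i}p^{i-1}$ for $2\le i\le p^f$. Expanding $(1+u)^{p^f}=1$ therefore gives $p^fXu\le p^{f+1}Xu$, and so $p^fXu=0$. This shows that $Q_0$ acts trivially on $Y=p^fX=X_{fd}$.

Choose $z\in Q$ such that $zQ_0$ is central of order $p$ in $Q/Q_0$. Then $z-1$ is a $Q$-endomorphism of $Y$. It is nonzero on $Y/pY\cong X/pX$, so $Y(z-1)=X_{fd+j}$ for some $j$ with $0\le j<d$. As before, $X_i(z-1)=X_{i+j}$ for all $i\ge fd$. Since $z^p$ acts trivially on $Y$, the identity
\[
(z-1)^p=-p(z-1)\sum_{i=1}^{p-1}\frac1p\binom pi(z-1)^{i-1}
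\]
holds on $Y$. The sum on the right is the identity plus a nilpotent map, so it is invertible. Taking images, we obtain $X_{fd+pj}=X_{fd+d+j}$, and this module is nonzero because $h\ge f+2$. Thus $pj=d+j$, that is, $j=p^s$. Now $p^f(z-1)$ is an element of $E$ whose value is $fd+p^s<(h-f)d$. Hence $t$ divides $p^s$.
\end{proof}

\section{Finite $p$-groups having a given coclass}

In this section we prove Theorem \ref{th:4.2}. We first split a normal subgroup of bounded index into two abelian layers of almost equal size.

\begin{lemma}\label{L:4.1}
Let $p$ be an odd prime, and let $G$ be a group of order $p^n$ and coclass $r$, with $n$ sufficiently large in terms of $p$ and $r$. Let $a$ and $d$ be as in Theorem \ref{th:3.1}, and put
\[
N=\gamma_{a+d}(G),\qquad \lambda=\log|N|,\qquad h=\Big\lceil\frac{\lambda}{2d}\Big\rceil,\qquad D=N^{p^h},\qquad X=N/D.
\]
\begin{itemize}
\item[$(i)$] $|G:N|=p^{a+d+r-1}$, $hd=n/2+O(1)$, and $d(N),d(D)\le d$.
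\item[$(ii)$] $N'\le D\le Z(N)\cap\Phi(G)$.
\item[$(iii)$] The $G/N$-module $X$ satisfies the hypotheses of Lemma \ref{L:3.3}.
\item[$(iv)$] $\log|\Hom_G(N,D)|=\log|\End_G(X)|+O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $G_i=\gamma_i(G)$ and $c=n-r$. Then $|G_i|=p^{c+1-i}$ for $a\le i\le c+1$. In a $p$-group of odd order and class at most $2$, the $p^k$-th powers form a subgroup. Hence Theorem \ref{th:3.1} gives, by induction on $k$,
\begin{equation}\label{eq:4.1}
G_i^{p^k}=G_{i+kd}\qquad(i\ge a,\ k\ge0).
\end{equation}
\begin{itemize}
\item[$(i)$] We have $\lambda=c+1-a-d$, which gives the first two assertions. The last one holds because $|G_i:G_i^p|\le p^d$ for $i\ge a$.

\item[$(ii)$] Put $H=G_a$. By Lemma \ref{L:3.2}, $H'=G_{a+j}$ for some $j\ge0$. Let $k=\lceil j/d\rceil$. Then $H^{p^k}\le H'\le Z(H)$, so $[x,y]^{p^k}=[x^{p^k},y]=1$ for all $x,y\in H$. Thus $G_{a+j+kd}=(H')^{p^k}=1$. It follows that
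\[
2j+d>j+kd\ge c+1-a=\lambda+d,
\]
and so $hd<\lambda/2+d<j+d$. Since $N=H^p$ and $H$ has class at most $2$,
\[
N'\le(H')^{p^2}=G_{a+j+2d}\le G_{a+d+hd}=D.
\]
Furthermore, $D^{p^h}=1$ because $2hd\ge\lambda$. Hence the exponent of $N'$ divides $p^h$, and $D=N^{p^h}$ is central in $N$. Finally, $D\le\Phi(G)$ as $h\ge1$.

\item[$(iii)$] For large $n$ we have $hd\le\lambda$, so $X$ is an abelian group of order $p^{hd}$. It is generated by $d$ elements and its exponent divides $p^h$. Thus $X\cong(\Z/p^h\Z)^d$. Moreover, $X_i=G_{a+d+i}/D$ for $0\le i\le hd$. The inequality $h\ge3\log|G:N|+2$ holds for large $n$ by $(i)$.

\item[$(iv)$] Since $D^{p^h}=1$, every homomorphism $N\to D$ is trivial on $N^{p^h}$. Thus $\Hom_G(N,D)=\Hom_G(X,D)$. As $p$ is odd and $N'$ is central of exponent dividing $p^h$, the map $x\mapsto x^{p^h}$ is a homomorphism on $N$. It induces a surjective $G$-homomorphism $\theta:X\to D$, whose kernel has order $p^{2hd-\lambda}<p^{2d}$. Multiplication by $p^{2d}$ on $X$ therefore factors through $\theta$. This gives a $G$-homomorphism $\theta':D\to X$ whose kernel has order at most $p^{2d^2}$.

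Composition with $\theta$ and with $\theta'$ defines homomorphisms
\[
\End_G(X)\to\Hom_G(X,D)\quad\text{and}\quad\Hom_G(X,D)\to\End_G(X).
\]
Their kernels lie in $\Hom(X,\ker\theta)$ and $\Hom(X,\ker\theta')$, and both of these groups have bounded order.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{th:4.2}
Let $p$ be an odd prime and let $r\ge1$. There is a constant $C=C(p,r)$ such that, for every group $G$ of order $p^n$ and coclass $r$, some divisor $t$ of $p^{r-1}$ satisfies
\[
n+\frac{n}{2t}-C\le\log|\Aut(G)|_p\le\log|\Aut(G)|\le n+\frac nt+C.
\]
\end{theorem}

\begin{proof}
Groups of bounded order can be accommodated by increasing $C$. So we may assume that $n$ is large and use the notation of Lemma \ref{L:4.1}. By that lemma and Lemma \ref{L:3.3}, there is a divisor $t$ of $p^s$, and hence of $p^{r-1}$, such that
\[
\log|\End_G(X)|=\frac n{2t}+O(1)\quad\text{and}\quad\log|\Hom_G(N,D)|=\frac n{2t}+O(1).
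\]
Proposition \ref{P:2.2} with $A=D$ gives the lower bound. Proposition \ref{P:2.4} gives the upper bound, since $|\Gamma^*|\le|\End_G(X)|$.
\end{proof}

\begin{corollary}\label{cr:4.3}
Let $p$ be an odd prime, $r\ge1$ and $k\ge0$. Then $p^k|G|$ divides $|\Aut(G)|$ for all but finitely many finite $p$-groups $G$ of coclass $r$.
\end{corollary}

\begin{proof}
By Theorem \ref{th:4.2}, this holds whenever $\log|G|\ge2p^{r-1}(C+k)$.
\end{proof}

\section{Existence of groups of coclass $r$ with a prescribed number of automorphisms}

Throughout this section $p$ is odd, $(p,r)\ne(3,1)$, and $t$ is a fixed divisor of $p^{r-1}$. We start with a lattice whose rank is $t$ times the rank of its endomorphism ring. We then twist its addition by an alternating map, and the depth of the twist determines $\kappa$. This way of twisting, and the alternating map that we use, come from the work of Leedham-Green and McKay on groups of maximal class and on constructible groups; see \cite[Chapter 8]{LM}.

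Let $\zeta$ be a root of unity of order $p$ if $p\ge5$, and of order $9$ if $p=3$. In both cases $\omega=\zeta^3$ has order $p$. Let $\mathcal O=\Z_p[\zeta]$, acting on itself by multiplication. We define an integer $q$, a group $R$ of $\Z_p$-linear automorphisms of $\mathcal O$, and a subring $\Lambda$ of $\mathcal O$ as follows.
\begin{itemize}
\item If $p\ge5$ or $t=1$, let $q=t$, $R=\langle\omega\rangle$ and $\Lambda=\mathcal O$.
\item If $p=3$ and $t>1$, let $q=t/3$, $R=\langle\omega,\sigma\rangle$ and $\Lambda=\Z_3[\omega]$, where $\sigma$ is the ring automorphism with $\zeta^\sigma=\zeta^4$.
\end{itemize}
In the second case $\sigma$ has order $3$ and fixed ring $\Lambda$, and $[\zeta,\sigma]=\omega$. So in both cases $R$ is elementary abelian, is normalized by $\zeta$, and is cyclic as an $\F_p\langle\zeta\rangle$-module. Note also that $\Lambda\cap p^j\mathcal O=p^j\Lambda$ for all $j\ge0$.

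Let $T=\mathcal O^q$. Let $d$ and $\rho$ be the $\Z_p$-ranks of $T$ and $\Lambda$, so that $d=t\rho$. Let $B$ be the direct product of $q$ copies of $R$, acting on $T$ componentwise, and write $|B|=p^w$. The map
\[
g:T\to T,\qquad(x_1,\dots,x_q)\mapsto(\zeta x_q,x_1,\dots,x_{q-1})
\]
normalizes $B$, so $P=B\langle g\rangle$ is a finite $p$-group. We have $g^q=\zeta$. Thus $g$ has order $9$ if $(p,t)=(3,1)$, and order $pt$ otherwise. Since $(p,r)\ne(3,1)$, the order of $g$ divides $p^r$. Put $T_i=T(g-1)^i$.

\begin{lemma}\label{L:5.1}
\begin{itemize}
\item[$(i)$] Each $T_i$ is $P$-invariant, $|T:T_i|=p^i$ and $pT_i=T_{i+d}$. If $x\in T_i\setminus T_{i+1}$, then $x(g-1)\in T_{i+1}\setminus T_{i+2}$.
\item[$(ii)$] We have $pT\le T_w$, the group $B$ acts trivially on $T/T_w$, and there is an isomorphism $\varphi:B\to T/T_w$ of $\langle g\rangle$-modules.
\item[$(iii)$] $\End_P(T)=\Lambda$.
\end{itemize}
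\end{lemma}

\begin{proof}
\begin{itemize}
\item[$(i)$] The ring $\Z_p[g]\cong\mathcal O[Y]/(Y^q-\zeta)$ is obtained from $\Z_p$ by adjoining a root of unity of $p$-power order. It is a discrete valuation ring with uniformizer $g-1$ and residue field $\F_p$, and $T$ is free of rank one over it. Hence $T_i$ is the only $g$-invariant sublattice of index $p^i$. The $p$-group $P$ leaves some sublattice of index $p^i$ invariant, and this must be $T_i$. The other assertions follow.

\item[$(ii)$] The group $R$ acts trivially on $\mathcal O/(\omega-1)\mathcal O$, which has order $p$ if $p\ge5$ and order $27$ if $p=3$. So $B$ acts trivially on $T/(\omega-1)T$, and this quotient has order at least $|B|$. Hence $pT\le(\omega-1)T\le T_w$. Both $B$ and $T/T_w$ are cyclic $\F_p\langle g\rangle$-modules of dimension $w$, so both are isomorphic to $\F_p[Y]/(Y-1)^w$.

\item[$(iii)$] The elements of $\Lambda$ commute with $P$. Conversely, an endomorphism that commutes with $g$ has the form $u=\sum_{i=0}^{q-1}u_ig^i$ with $u_i\in\mathcal O$. Suppose that $u$ also commutes with $\beta=(\omega,1,\dots,1)\in B$. Then $u$ preserves the kernel of $1+\beta+\dots+\beta^{p-1}$, which is the first summand of $T$. Hence $u=u_0$. If $\sigma\in R$, then commuting with $B$ also forces $u_0^\sigma=u_0$. In either case $u\in\Lambda$.\qedhere
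\end{itemize}
\end{proof}

Let $x\mapsto x^\tau$ and $x\mapsto\bar x$ be the automorphisms of $\mathcal O$ that send $\zeta$ to $\zeta^2$ and to $\zeta^{-1}$. Using componentwise operations, define
\[
\eta:T\times T\to T,\qquad\eta(x,y)=x^\tau\bar y-\bar xy^\tau.
\]
This map is $\Z_p$-bilinear and alternating, and
\begin{equation}\label{eq:5.1}
\eta(ux,uy)=u^\tau\bar u\,\eta(x,y)\qquad(u\in\mathcal O).
\end{equation}
Since $\zeta^\tau\bar\zeta=\zeta$ and the Galois automorphisms of $\mathcal O$ commute, $\eta$ is $P$-equivariant.

Now let $n\ge r+10d$. Put $m=n-r$, $l=\lceil m/d\rceil$ and $U=T_m$, so that $p^lT\le U\le p^{l-1}T$. Choose an integer $k$ with
\begin{equation}\label{eq:5.2}
l/2\le k\le l-5,
\end{equation}
and put $e=l-k$. Then $5\le e\le k$ and $p^{2k}T\le U$. From $T_i\le p^{\lfloor i/d\rfloor}T$ and $k\ge2$ we obtain
\begin{equation}\label{eq:5.3}
p^k\eta(T_i,T)\subseteq T_{i+2}\qquad(i\ge0).
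\end{equation}
Hence the operation
\[
x\ast y=x+y+p^k\eta(x,y)
\]
is well defined on $T/U$, and it is associative because $p^{2k}T\le U$. It makes $T/U$ into a group $W$, on which $P$ acts by automorphisms. We denote elements of $W$ by their representatives in $T$. Powers and commutators in $W$ are given by
\begin{equation}\label{eq:5.4}
x^j=jx,\qquad[x,y]=2p^k\eta(x,y).
\end{equation}
By \eqref{eq:5.3}, $W_i=T_i/U$ is a $P$-invariant normal subgroup of $W$ for $0\le i\le m$, and its cosets coincide with its additive cosets.

By Lemma \ref{L:5.1} $(ii)$, we have $(B\ltimes W)/W_w=B\times T/T_w$. Let $K\le B\ltimes W$ be the inverse image of the graph of $\varphi$. Then $|K|=p^m$, and $g$ normalizes $K$ inside $P\ltimes W$. Finally, define
\[
G=G(n,k)=\langle\hat g\rangle\ltimes K,
\]
where $\hat g$ has order $p^r$ and acts on $K$ as $g$ does. The projection $K\to B$ and the assignment $\hat g\mapsto g$ define an epimorphism $G\to P$.

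\begin{lemma}\label{L:5.2}
The group $G$ has order $p^n$ and coclass $r$.
\end{lemma}

\begin{proof}
We have $|G|=p^{m+r}=p^n$. Since $G/K$ is cyclic, $G'=[K,G]<K$. Thus $|G'|\le p^{m-1}$, and the class of $G$ is at most $m$.

Choose $y_0\in K$ whose image generates the cyclic $\langle g\rangle$-module $K/W_w$, and put $y_{i+1}=[y_i,\hat g]$. The image of $y_{w-1}$ is a nontrivial fixed point of this module. So $y_{w-1}=\beta x$, where $\beta\in B$ is centralized by $g$ and $x\in W_{w-1}\setminus W_w$. It follows that $y_w=[x,g]$. For every $x\in W$ we have
\[
[x,g]=(-x)\ast(xg)=x(g-1)-p^k\eta(x,xg).
\]
By \eqref{eq:5.3} and Lemma \ref{L:5.1} $(i)$, induction now gives $y_i\in W_i\setminus W_{i+1}$ for $w\le i<m$. In particular, $y_{m-1}$ is a nontrivial element of $\gamma_m(G)$. Hence the class of $G$ is $m$.
\end{proof}

\begin{prop}\label{P:5.3}
Both $\log|\Aut(G)|_p$ and $\log|\Aut(G)|$ are equal to $n+\rho k+O(1)$.
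\end{prop}

\begin{proof}
Put $L=pT$ and $N=L/U$. Then $N\le W_w\le K$, and $N$ is a normal subgroup of $G$ of index $p^{d+r}$. Let
\[
A=N^{p^e}=p^eL/U,\qquad D=N^{p^k}=p^kL/U,\qquad X=N/D=L/p^kL.
\]
By \eqref{eq:5.4}, we have $[N,W]\le D\le A\le Z(W)$. Thus $G$ acts on $A$, $D$ and $X$ through the epimorphism $G\to P$, and the group law on each of them is addition. Each of $N$, $A$, $D$ and $X$ is generated by $d$ elements.

We begin with the lower bound. Let $u\in\Lambda$. Since $\Lambda\le\Z_p[g]$ preserves $U$ and $p^{e+k}T\le U$, the map $x\mapsto p^eux$ is a well-defined homomorphism $N\to A$. It commutes with $P$ and with conjugation by $W$, so it lies in $\Hom_G(N,A)$. It depends additively on $u$. If it is trivial, then $p^{e+1}uT\le U\le p^{l-1}T$, and so $u\in p^{k-2}\Lambda$. Therefore $|\Hom_G(N,A)|\ge p^{\rho(k-2)}$. As $A\le\Phi(G)$, Proposition \ref{P:2.2} gives
\[
\log|\Aut(G)|_p\ge n+\rho k-O(1).
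\]

We turn to the upper bound. Let $L_1$ be a $P$-invariant lattice with $p^jL\le L_1\le L$. By Lemma \ref{L:5.1} $(iii)$, there is an exact sequence
\[
\Lambda=\End_P(L)\to\Hom_P(L,L/L_1)\to H^1\big(P,\Hom_{\Z_p}(L,L_1)\big).
\]
The image of $\Lambda$ is annihilated by $p^j$, and the last group has bounded order by Lemma \ref{L:2.3}. Hence $\log|\Hom_P(L,L/L_1)|\le\rho j+O(1)$. We apply this to $X=L/p^kL$ and to $D\cong L/p^{-k}U$, noting that $p^eL\le p^{-k}U$. Every homomorphism $N\to D$ factors through $X$, because $e\le k$. Thus
\begin{equation}\label{eq:5.5}
\log|\End_P(X)|\le\rho k+O(1),\qquad\log|\Hom_G(N,D)|\le\rho e+O(1).
\end{equation}

Let $\Gamma$ and $\Gamma^*$ be as in Proposition \ref{P:2.4}. Multiplications by the elements of $1+p\Lambda$ form a group of $P$-automorphisms of $X$ of order $p^{\rho(k-1)}$. By \eqref{eq:5.5}, it has bounded index in the group of all $P$-automorphisms of $X$. So it suffices to estimate how many of these multiplications lie in $\Gamma^*$.

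Suppose that $\alpha\in\Gamma$ induces multiplication by $u\in1+p\Lambda$ on $X$. For $x,y\in L$ we have $\eta(x,y)\in L$, and \eqref{eq:5.4} gives the relation $[x,y]=(2\eta(x,y))^{p^k}$ in $N$. Apply $\alpha$ to this relation. Since $D$ is central and $D^{p^k}=1$, both sides depend only on the action of $\alpha$ on $X$. By \eqref{eq:5.1}, we obtain
\[
p^k(u^\tau\bar u-u)\,\eta(x,y)\in U\le p^{l-1}T.
\]
Take $x=(p\zeta,0,\dots,0)$ and $y=(p,0,\dots,0)$. The first coordinate of $\eta(x,y)$ is $p^2\zeta^{-1}(\omega-1)$, which divides $p^3$ in $\mathcal O$. Hence
\[
u^\tau\bar u\equiv u\pmod{p^{e-4}\Lambda}.
\]
The $p$-adic exponential map commutes with Galois automorphisms. As $p$ is odd, it is an isomorphism from $p^j\Lambda$ onto $1+p^j\Lambda$ for every $j\ge1$. Writing $u=\exp(v)$ with $v\in p\Lambda$, we get
\[
\psi(v)\in p^{e-4}\Lambda,\qquad\text{where }\psi(v)=v^\tau+\bar v-v.
\]
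The linear maps $v\mapsto v^\tau$ and $v\mapsto\bar v$ of $\Lambda$ commute. The first has finite order and the second has order $2$. So every eigenvalue of $\psi$ has the form $\epsilon$ or $\epsilon-2$, where $\epsilon$ is a root of unity, and none of them is zero. Consequently $p^b\psi^{-1}$ maps $\Lambda$ into itself for some bounded $b\ge0$, and $p^bv\in p^{e-4}\Lambda$. This leaves at most $p^{\rho(k-e+4+b)}$ possibilities for $v$ modulo $p^k\Lambda$. Therefore
\[
\log|\Gamma^*|\le\rho(k-e)+O(1).
\]
Together with \eqref{eq:5.5} and Proposition \ref{P:2.4}, this gives $\log|\Aut(G)|\le n+\rho k+O(1)$.
\end{proof}

\begin{theorem}\label{th:5.4}
Let $p$ be an odd prime and let $r\ge1$, with $(p,r)\ne(3,1)$. There is a constant $C=C(p,r)$ with the following property. For every divisor $t$ of $p^{r-1}$, every $\kappa\in[\frac12,1]$ and every integer $n\ge C$, there is a group $G$ of order $p^n$ and coclass $r$ for which both $\log|\Aut(G)|$ and $\log|\Aut(G)|_p$ differ from $n+\kappa n/t$ by at most $C$.
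\end{theorem}

\begin{proof}
Choose $k$ satisfying \eqref{eq:5.2} with $|k-\kappa l|\le5$, and let $G=G(n,k)$. Since $l=n/d+O(1)$ and $d=t\rho$, we have $\rho k=\kappa n/t+O(1)$. The result follows from Lemma \ref{L:5.2} and Proposition \ref{P:5.3}.
\end{proof}

Dividing the estimates of Theorems \ref{th:4.2} and \ref{th:5.4} by $n$, we obtain the statement given in the abstract.

\begin{corollary}
Let $p$ be an odd prime and let $r\ge1$, with $(p,r)\ne(3,1)$. As $|G|$ tends to infinity through the finite $p$-groups of coclass $r$, the set of limit points of $\log|\Aut(G)|/\log|G|$ is
\[
\bigcup_{i=0}^{r-1}\Big[1+\frac1{2p^i},\ 1+\frac1{p^i}\Big].
\]
\end{corollary}

\end{document}
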